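# Stable and Convergent Black Hole Excision with Just-Touching Grid Patches

Claude

*Autonomous unpublished manuscript*

## Abstract

A convenient grid for black hole excision is a stack of spheres, each covered by six "inflated-cube" patches that exchange data by interpolating into ghost zones. Schemes of this kind have been used for over twenty years, but the evidence for their stability is numerical. In this paper I prove stability for such a scheme, with patches that just touch, including the lines where three patches meet.

The scheme uses centered differences of order $2p$, 1-D Lagrange interpolation, and ordinary Kreiss–Oliger dissipation with $2p$th differences. It is stable for variable-coefficient symmetric hyperbolic systems once the dissipation coefficient exceeds a fixed multiple of the largest characteristic speed. Without dissipation it is unstable, even for scalar advection.

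For every $p\ge3$ I then prove convergence for the full nonlinear vacuum Einstein equations, in a first-order harmonic form with outflow boundaries and continuous time. Outside arbitrarily thin layers at the radial boundaries, the RMS error has order $2p-1$. The result covers Kerr spacetime with any subextremal spin, on any finite time interval.

## I. Introduction

Excision is easiest when the grid has a smooth spherical inner boundary. No single regular grid covers a sphere, so one has to couple several patches. For finite differences there are two established ways to do this:

1. One can fill ghost zones around each patch by interpolation. This keeps the same centered molecule everywhere and needs no characteristic decomposition, but it destroys the usual energy estimate.
2. One can use summation-by-parts (SBP) operators and penalty terms. This gives an energy estimate, but lowers the accuracy at every interface.

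Thornburg (2004) introduced the ghost-zone approach to excision, on the cubed-sphere grid of Ronchi et al. (1996). He evolved Kerr data to $t\gtrsim1500m$, and measured 4th order convergence of the energy constraint inside the patches and 3rd order at their boundaries. He gave no stability proof, and left open whether artificial dissipation would help. The same patches are used in the binary black hole code of Pollney et al. (2011), and Zhu and Östör (2026) also couple cubed-sphere shells by ghost-zone interpolation.

Theory for interpolated interfaces has lagged behind. Starius (1980) and Olsson and Petersson (1996) analyzed 1-D model problems. Kopriva et al. (2022) showed how penalties give energy bounds for the continuum problem on overlapping domains. Glaubitz et al. (2025) built energy-stable schemes in 1-D, with an overlap that stays fixed under refinement, and noted that no multidimensional counterpart for systems was available.

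Lehner et al. (2005) and Diener et al. (2007) developed the penalty approach for relativity. Their diagonal-norm operators are provably stable. However, an operator of interior order $2p$ has only order $p$ at the interfaces, and the expected global order is $p+1$. Nondiagonal norms are more accurate, but their energy estimate is not guaranteed for variable coefficients.

In this paper I prove that the ghost-zone scheme is stable, with zero overlap, if it has enough dissipation (Theorem 1). I show that the dissipation cannot be omitted (Proposition 1). I then prove convergence of order $2p-1$ for nonlinear systems, including the Einstein equations (Theorem 2 and its corollary). As far as I know, these are the first stability and convergence proofs for this scheme. With 7-point and 9-point molecules the proven orders are 5 and 7, compared with 4 and 5 for diagonal-norm penalty schemes.

The main idea is geometric. Near a cube edge or corner there are just three families of grid lines, and each patch uses two of them. The dissipation operator is therefore a sum of three commuting positive operators with one term missing, up to controllable errors. Which term is missing changes from patch to patch. Such an operator is coercive by an argument that Cordes (1956) and Talenti (1965) developed for elliptic equations with discontinuous coefficients (see Smears and Süli (2013) for its use in numerical analysis). Purser (2018) exploited the three families near a corner for a different purpose, grid design.

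### A. Notation

The grid spacing is $h$, the ghost-zone width is $p\ge2$, and $\varepsilon\equiv h^{2p-1}$. All statements are for sufficiently small $h$. The letter $K$ denotes constants that depend only on the difference and interpolation formulas. The letter $C$ denotes any other constant independent of $h$.

For grid functions, $\|\cdot\|$ is the $\ell^2$ norm weighted by cell size. For functions on $\mathbb R^2$, $\|\cdot\|_k$ is the $H^k$ norm. When there is also a radial index, I sum the squares over it with the radial quadrature weights. $\Delta_w$ and $\Delta_e$ are forward divided differences of step $h$, in the radial direction and along a vector $e$.

## II. Design of the Multiple-Patch System

### A. Patches and Coordinates

The domain is $[0,L]\times S^2$, with radial coordinate $w$ and integer $L$. Let $(\bar x,\bar y,\bar z)$ be Cartesian coordinates and $G=(4/\pi)\arctan$. The $+\bar z$ patch has coordinates
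$$(x^1,x^2)=\big(G(\bar x/\bar z),\,G(\bar y/\bar z)\big)\in[-1,1]^2,$$
and the other five are its rotations. Nodes lie at integer multiples of $h$ in every coordinate, with $1/h$ an integer. I assign each cube edge and corner to one of the patches containing it, so each node is evolved only once.

Along an edge, let $x$ be the perpendicular coordinate, with $x=0$ on the edge. Since $G(s)+G(1/s)=2$ for $s>0$, both patches share it. Their parallel coordinates $y$ and $y'$ are related by
$$y'=F(x,y)=G\!\left(\frac{G^{-1}(y)}{G^{-1}(1+x)}\right),\qquad F(0,y)=y,\qquad \partial_xF(0,y)=-\sin\frac{\pi y}{2}. \tag{1}$$

### B. Filling the Ghost Zones

Each ghost point lies on a grid line $x=\text{constant}$ of the neighboring patch. I fill it by $q$-point Lagrange interpolation along that line, where
$$q\text{ is even and } q\ge3p .$$
The interpolation is centered, except next to a corner, where I use the last $q$ nodes of the line. The case $p=2$, $q=6$ has Thornburg's molecule sizes. Tensors are stored in Cartesian components, so no change of basis is needed.

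## III. Finite Differencing

I consider systems
$$\partial_tu=A^w\partial_wu+A^I\partial_Iu+B,\qquad I=1,2. \tag{2}$$
The matrices $A^w$ and $A^I$ are real, symmetric and smooth, and $A^I\partial_I\equiv\mathcal A\cdot\nabla$ is globally defined on $S^2$. Let $A_*>0$ bound their norms in patch coordinates.

Let $D_I$ be the centered difference of order $2p$, and let $\Lambda=\sum_I(-D_{+I}D_{-I})^p$ be the Kreiss–Oliger (1973) operator. Both are evaluated using the ghost zones.

Radially I use a diagonal-norm SBP operator $D_w$ (Kreiss and Scherer 1974; Strand 1994). It is centered and of order $2p$, except at a fixed number of points at each end, where it is exact for polynomials of degree $p-1$. With fixed positive weights $\omega_i$, equal to 1 away from the ends, it satisfies
$$\langle f,D_wg\rangle+\langle D_wf,g\rangle=fg\,\big|_0^L,\qquad \langle f,g\rangle=h\sum_i\omega_if_ig_i .$$
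Appendix C shows that such operators exist for all $p$. Following Mattsson et al. (2004), I use the radial dissipation operator $\Lambda_w=\omega^{-1}(\Delta_w^p)^T\Delta_w^p$, which is self-adjoint and nonnegative.

The scheme is
$$\frac{du}{dt}=A^wD_wu+A^ID_Iu+B-\sigma\varepsilon(\Lambda+\Lambda_w)u. \tag{3}$$
For smooth solutions its truncation error is $O(\varepsilon)$, also at edges and corners. The only exception is a fixed number of shells at each radial end, where it is $O(h^{p-1})$.

## IV. Stability

### A. The Energy

I measure a grid function by interpolating it smoothly in local charts. Put $s(\xi)=\big(\tfrac2h\sin\tfrac{h\xi}2\big)^{2p}$. Given $\kappa\in[-1,1]$, define Fourier multipliers on $\mathbb R^2$ by
$$a=s(\xi),\qquad b=s(\xi-\kappa\eta),\qquad c=s(\eta),\qquad P=a+b+c .$$
Thus $P=\sum_e(\Delta_e^p)^*\Delta_e^p$, where $e$ runs over $(1,0)$, $(1,-\kappa)$ and $(0,1)$.

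**Lemma 1.** There is a finite set of charts on $S^2$, with a subordinate partition of unity $\chi_\nu$, having the following properties. Each chart has a number $\kappa$ and a linear map $R$ from angular grid functions supported in the chart to smooth functions on $\mathbb R^2$. For $W=Rv$:

(a) $W=v$ at the nodes of the chart, and $K^{-1}\|v\|\le\|W\|_0\le K\|v\|$.

(b) $\|W\|_{k+1}\le Kh^{-1}\|W\|_k$ for $2\le k\le2p+2$.

(c) If $v$ samples a smooth function $g$ supported in the chart, then
$$\|W-g\|_k\le Kh^{m-k}\sum_{l=0}^2h^l\|g\|_{m+l}\qquad(2\le m\le2p,\ 0\le k\le m).$$

(d) $\|W\|_p^2\le K\langle W,(1+P)W\rangle$.

(e) If $v$ is supported in $\operatorname{supp}\chi_\nu$, then for every number $d\ge0$,
$$\big\langle(P+d)W,\;R(\Lambda+d)v\big\rangle\ge K^{-1}\big(\|W\|_{2p}^2+d^2\|W\|_0^2\big)-K\|W\|_0^2 .$$

Part (e) is the coercivity described in the introduction. I prove the lemma in Appendix A.

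For a 3-D grid function $u$, put $W_\nu=R_\nu(\chi_\nu u)$ on each shell, and define
$$N_0=\sum_\nu\|W_\nu\|_0^2,\qquad N_1=\sum_\nu\langle W_\nu,(P_\nu+\Lambda_w)W_\nu\rangle,\qquad \mathcal E(u)=N_0+\varepsilon N_1 .$$
Then $N_0$ is equivalent to $\|u\|^2$, and $N_1\le Kh^{-2p}N_0$.

I will use the standard discrete interpolation inequality
$$\tau^{m-l}\|\Delta_w^lg\|\le K\big(\|\Delta_w^mg\|+\tau^m\|g\|\big)\qquad(\tau\ge1,\ 0\le l\le m\le 2p). \tag{4}$$
Apply it at each angular frequency $\mathbf k=(\xi,\eta)$, with $\tau=\lambda+|\mathbf k|$ for any $\lambda\ge1$. Together with (d), this gives
$$\lambda^{p-k-l}\|\Delta_w^lW_\nu\|_k\le K\big(N_1+\lambda^{2p}N_0\big)^{1/2}\qquad(k+l\le p). \tag{5}$$

### B. The Energy Estimate

**Theorem 1.** There is a constant $K_*$, depending only on $p$, $q$ and $D_w$, for which the following holds. Suppose that $A^w\ge0$ at $w=0$, that $A^w\le0$ at $w=L$, and that $\sigma\ge K_*A_*$. Let $\phi(w)\in[0,1]$ be smooth, vanish near both ends, and satisfy $\phi'A^w\ge0$. Put $\psi=\varepsilon^{-\phi/2}$. Then every solution of (3), with an arbitrary grid function $f(t)$ in place of $B$, satisfies
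$$\mathcal E(\psi u(t))\le C\Big(\mathcal E(\psi u(0))+\int_0^t\|\psi f\|^2dt'\Big),\qquad0\le t\le T. \tag{6}$$

With $\phi=0$, the scheme is thus uniformly stable in the energy $\mathcal E$, and it responds to forcing with no loss in $\ell^2$. The weight $\psi$ will serve to confine the errors made at the radial boundaries.

*Proof.* Let $\lambda=\frac12\log(1/\varepsilon)$, and rename $\psi u$ and $\psi f$ as $u$ and $f$. Put
$$|u|_k^2=\sum_\nu\|W_\nu\|_k^2,\qquad X^2=|u|_{2p}^2+\sum_\nu\|\Lambda_wW_\nu\|_0^2 .$$

*Step 1: the weight.* The new $u$ solves (3) with the additional terms $-\lambda\phi'A^wu+Qu$, where
$$Q=A^w(\psi D_w\psi^{-1}-D_w+\lambda\phi')-\sigma\varepsilon(\psi\Lambda_w\psi^{-1}-\Lambda_w).$$
This operator vanishes near the radial ends. At any other node, replace $u$ by its interpolating polynomial of degree $2p$ on the radial molecule. Apply the error formulas for $D_w$ and $\Lambda_w$ to $\psi^{-1}$ times this polynomial. Each derivative of $\psi^{-1}$ costs a factor $C\lambda$, so
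$$\|Qu\|\le C\varepsilon\Big(h\lambda\|\Delta_w^{2p}u\|+\sum_{k<2p}\lambda^{2p-k}\|\Delta_w^ku\|\Big).$$
We have $\|\Delta_w^{2p}u\|\le KX$. By (4) with $\tau=\lambda^2$, it follows that $\|Qu\|\le o(1)(\varepsilon X+\|u\|)$.

*Step 2: the equation in a chart.* Let $U=\sum_\nu\tilde\chi_\nu W_\nu$, where $\tilde\chi_\nu$ is a cutoff in the chart equal to 1 on $\operatorname{supp}\chi_\nu$. Then $U$ is smooth in the angles and equals $u$ at the nodes. Taylor's theorem, the Sobolev inequality (A1) below, and (b) give
$$\|D_Iu-\partial_IU\|\le K\varepsilon|u|_{2p},\qquad\|\Lambda u\|\le K|u|_{2p},\qquad\|[\Lambda,\chi_\nu]u\|\le K|u|_{2p-1}.$$
For the commutator at a node $z$, apply $\Lambda$ to $(\chi_\nu-\chi_\nu(z))U$.

Now apply $R_\nu\chi_\nu$ to the equation. Use (c) with $m=2p-1$ on $\chi_\nu\mathcal A\cdot\nabla U$. Use it with $m=2p$ on $\chi_\nu U$, $\chi_\nu D_wU$, $\chi_\nu A^wD_wU$ and $\chi_\nu A^wU$, noting that $\|D_w\|\le K/h$. For $W=W_\nu$ the result is
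$$\partial_tW=HW-(\mathcal A\cdot\nabla\chi_\nu)U-\sigma\varepsilon R_\nu(\Lambda+\Lambda_w)\chi_\nu u+\mathcal R, \tag{7}$$
$$H=A^wD_w+\mathcal A\cdot\nabla-\lambda\phi'A^w .$$
The coefficients are extended to $\mathbb R^2$ with a nonnegative cutoff, which preserves the sign conditions.

Any error term with a derivative on a coefficient involves only $|u|_{2p-1}$. Hence
$$\|\mathcal R\|_0\le(KA_*+o(1))\varepsilon X+C\big(\varepsilon|u|_{2p-1}+\|u\|+\|f\|\big).$$
Interpolating $|u|_{2p-1}$ between $|u|_{2p}$ and $|u|_0$ gives
$$\|\mathcal R\|_0\le KA_*\varepsilon X+C(\|u\|+\|f\|). \tag{8}$$

*Step 3: the hyperbolic terms.* Summation by parts in $w$, integration by parts in the angles, and the sign conditions give
$$\langle g,Hg\rangle\le C\|g\|_0^2 \tag{9}$$
for every $g$. Here I use that $[D_w,A^w]$ is bounded. I claim also that
$$\langle(P+\Lambda_w)W,HW\rangle\le C(N_1+\lambda^{2p}N_0)+KA_*\varepsilon X^2. \tag{10}$$

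The left side is the sum of $\langle\Delta^pW,\Delta^pHW\rangle$ over the three angular differences and the radial one. Move $\Delta^p$ past the coefficients with the discrete Leibniz rule. The commutators contain at most $p$ derivatives of $W$, or $\lambda$ times at most $p-1$ derivatives, so (5) controls them. This uses the fact that, for $l<p$, the operator $\Delta_w^lD_w$ annihilates polynomials of degree $l$. It is therefore a bounded banded operator applied to $\Delta_w^{l+1}$.

For the angular differences, what remains is bounded by (9). For the radial one put $g=\Delta_w^pW$, extended by zero. The terms with $\mathcal A\cdot\nabla$ and $\phi'$ are bounded as in (9).

Since $\Delta_w^pD_w$ annihilates polynomials of degree $p-1$, we have $\Delta_w^pD_wW=D'g$. Here $D'$ has entries $O(1/h)$, and it is the skew centered difference except at a fixed number of end points. Therefore
$$\langle g,A^wD'g\rangle\le C\|g\|_0^2+KA_*h^{-1}\|g\|_{\rm ends}^2 .$$
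The relation $(\Delta_w^p)^Tg=\omega\Lambda_wW$ is a triangular system for the end values of $g$. It gives $\|g\|_{\rm ends}\le Kh^p\|\Lambda_wW\|_0$, which proves (10).

*Step 4: the dissipation.* Expand in eigenvectors of $\Lambda_w$, and apply (e) to each component with $d$ the eigenvalue. This gives
$$\sum_\nu\big\langle(P_\nu+\Lambda_w)W_\nu,\;R_\nu(\Lambda+\Lambda_w)\chi_\nu u\big\rangle\ge K^{-1}X^2-KN_0 .$$
Pair (7) with $(P+\Lambda_w)W$, whose norm is at most $KX$. By (5), the term containing $U$ contributes at most $C(N_0+N_1)$. If $K_*$ is large enough, the dissipation absorbs the terms $KA_*\varepsilon X^2$ coming from (8) and (10). Since $\lambda^{2p}\le\varepsilon^{-1}$,
$$\frac{dN_1}{dt}\le CN_1+C\varepsilon^{-1}(N_0+\|f\|^2)-K^{-1}\sigma\varepsilon X^2 .$$
Pairing (7) with $W$ gives
$$\frac{dN_0}{dt}\le CN_0+CN_0^{1/2}(\varepsilon X+\|f\|).$$
Add $\varepsilon$ times the first inequality to the second. The negative term absorbs the $X$ in $N_0^{1/2}\varepsilon X$, leaving $d\mathcal E/dt\le C(\mathcal E+\|f\|^2)$. Gronwall's inequality gives (6). ∎

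### C. The Scheme without Dissipation

**Proposition 1.** Let $\sigma=0$. There is a smooth scalar advection equation, with $A^w=0$, for which (3) has solutions satisfying $u(0)=0$, $u(h^{1/3})\neq0$, and
$$\|u(h^{1/3})\|^2\ge C^{-1}h^{-1/3}\int_0^{h^{1/3}}\|f\|^2dt .$$

Thus (6) fails, and by Duhamel's principle so does $\ell^2$ stability. The mechanism is radiation from the interface, as described by Trefethen (1984).

*Proof.* Use the coordinates in (1), with $x\le0$ on the patch that owns the edge. Near the corner $y=1$, take the equation $\partial_tu=\partial_xu$.

The centered difference has symbol
$$\frac ih\sin\theta\sum_{k<p}\frac{4^k(k!)^2}{(2k+1)!}\sin^{2k}\frac\theta2 .$$
Its slope at $\theta=\pi$ is negative. Hence, on a sawtooth $(-1)^j\varphi$, it acts on the envelope $\varphi$ as $-\gamma\partial+O(h^2\partial^3)$ with $\gamma>0$.

Put $\ell=h^{1/3}$ and
$$\varphi=\Theta\Big(\frac{t-g(x)}\ell\Big)\chi\Big(\frac{1-y}\ell\Big),\qquad g(x)=(-x-2ph)_++\gamma^{-1}(x-2ph)_+ .$$
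Here $\Theta$ is smooth, zero for negative arguments and positive for positive ones, and $\chi$ is a bump in $(1,2)$. At the node with indices $(j,k)$ in its own patch, set $u=(-1)^k\varphi$ if $j\le0$, and $u=(-1)^{j+k}\varphi$ if $j>0$. Let $f$ be the residual.

For $|x|>3ph$, the envelope equations are $\partial_t\varphi=\partial_x\varphi$ on the left and $\partial_t\varphi=-\gamma\partial_x\varphi$ on the right. Both hold exactly, so there $f=O(h^2/\ell^3)=O(h)$.

By (1), each ghost point near the support lies within $O(\ell^2h)$ of a node. That node carries the sign that continues the patch's own pattern, so the ghost value continues the pattern up to $O(\ell^2)$. For $|x|\le3ph$ we therefore have $f=O(\ell^{-1}+\ell^2/h)=O(\ell^{-1})$, on an area $O(h\ell)$.

Hence $\int_0^\ell\|f\|^2dt=O(h)$, while $\|u(\ell)\|^2\ge\ell^2/C$. ∎

## V. Convergence

### A. Nonlinear Systems

Now let the coefficients and $B$ in (2) depend smoothly on $u$ as well. The passage from linear stability to nonlinear convergence follows the idea of Strang (1964).

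**Theorem 2.** Let $p\ge3$, and let $u$ be a smooth solution of (2) for $0\le t\le T$. Suppose that, on this solution, $A^w$ is positive definite at $w=0$ and negative definite at $w=L$, and that $\sigma\ge K_*A_*$. Then for small $h$, the solution $u_h$ of (3) with the same initial data exists on $[0,T]$. Uniformly on this interval, the error $e=u_h-u$ satisfies
$$\|e\|\le Ch^{p-1/2},\qquad\|e\|_\infty\le Ch^{(2p-1)(2p-3)/(4p)} .$$
For each fixed $w_0>0$, the error on the region $w_0\le w\le L-w_0$, with edges and corners included, satisfies
$$\|e\|\le Ch^{2p-1},\qquad\|e\|_\infty\le Ch^{(2p-1)(1-3/(4p))} .$$
For linear systems the same holds with $p=2$.

*Proof.* Choose $\phi=1$ on $[w_0,L-w_0]$. Let it rise and fall monotonically within the end layers where $A^w$ is definite. Then $\phi'A^w\ge0$.

The error solves the linear scheme with coefficients $A^i(u)$, zero initial data, and forcing
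$$f=\big[A^i(u_h)-A^i(u)\big]D_iu_h+B(u_h)-B(u)-\mathcal T_h ,$$
where $i\in\{w,1,2\}$ and $\mathcal T_h$ is the truncation error. Since $\psi=1$ near the ends and $\psi\le\varepsilon^{-1/2}$ everywhere,
$$\|\psi\mathcal T_h\|^2\le C\big(h\cdot h^{2p-2}+\varepsilon^{-1}\varepsilon^2\big)\le C\varepsilon .$$
As long as $\|e\|_\infty\le h$, the differences $D_iu_h$ are bounded, so $|f|\le C|e|+|\mathcal T_h|$ pointwise. Theorem 1 and Gronwall's inequality then give
$$\mathcal E(\psi e)\le C\varepsilon. \tag{11}$$

Next I bound the maximum norm. The 1-D Sobolev inequality and (4) give
$$\max_i|g_i|^2\le K\tau^{1-2p}\big(\tau^{2p}\|g\|^2+\|\Delta_w^pg\|^2\big).$$
Apply this to the angular Fourier transform of each $W_\nu$, with $\tau=\varepsilon^{-1/(2p)}+|\mathbf k|$. Integrating over $\mathbf k$ with the Cauchy–Schwarz inequality, and using (d), gives
$$\|\psi e\|_\infty\le K\varepsilon^{-3/(4p)}\mathcal E(\psi e)^{1/2}\le Ch^{(2p-1)(2p-3)/(4p)}. \tag{12}$$

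For $p\ge3$ the exponent is at least $5/4$. So for small $h$ the error never reaches $\|e\|_\infty=h$, and the solution continues to time $T$. All the bounds follow from (11) and (12), because $\psi\ge1$ everywhere and $\psi=\varepsilon^{-1/2}$ on $[w_0,L-w_0]$. For linear systems the condition $\|e\|_\infty\le h$ is not needed. ∎

### B. The Einstein Equations

With prescribed gauge sources $\Box\bar x^\mu=H^\mu(t,\bar x)$, the vacuum equations read
$$g^{\mu\nu}\partial_\mu\partial_\nu g_{\rho\tau}=Q_{\rho\tau}(t,\bar x,g,\partial g).$$
Every smooth vacuum metric satisfies them, with its own $H^\mu$.

Let $\alpha$, $\beta^i$ and $\gamma_{ij}$ be the lapse, shift and 3-metric. Let $(e_a^i)$ be the symmetric square root of $(\gamma^{ij})$. All of these are smooth functions of $g$. With $\partial_0=\partial_t-\beta^i\partial_i$, define $\Pi=\alpha^{-1}\partial_0g$ and $\Phi_a=e_a^i\partial_ig$. Then
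$$\partial_0g=\alpha\Pi,\qquad\partial_0\Pi=\alpha\sum_ae_a^i\partial_i\Phi_a+\cdots,\qquad\partial_0\Phi_a=\alpha e_a^i\partial_i\Pi+\cdots, \tag{13}$$
where the omitted terms are smooth functions of the coordinates and of $(g,\Pi,\Phi)$. This is an orthonormal-frame version of the reductions of Fischer and Marsden (1972) and Lindblom et al. (2006). Its coefficient matrices are symmetric.

Place the shells at radius $r=\rho(t,w)$, with $\partial_w\rho>0$. Then (13) has the form (2), and the eigenvalues of $A^w$ are
$$\frac{\partial_t\rho+\beta^r}{\partial_w\rho},\qquad\frac{\partial_t\rho+\beta^r\pm\alpha\sqrt{\gamma^{rr}}}{\partial_w\rho}.$$
The definiteness conditions of Theorem 2 say that both boundaries are spacelike, with light leaving the grid through them.

**Corollary.** Theorem 2 applies to every smooth vacuum metric with spacelike slices on such a region. In particular, for any $T$, it applies to Kerr spacetime with any spin $|J|<m^2$, and to smooth vacuum metrics sufficiently close to it.

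*Proof.* Only the Kerr example needs checking. In ingoing Kerr coordinates, $\beta^r>0$, and $g^{rr}=\gamma^{rr}-(\beta^r/\alpha)^2$ is negative between the two horizons. Any fixed excision radius there has $\beta^r>\alpha\sqrt{\gamma^{rr}}$. The coordinate speed of light tends to 1 at large $r$, so $\rho(t,L)=r_0-2t$ is a valid outer boundary for large $r_0$. Both conditions are open. ∎

## VI. Discussion and Conclusions

For first-order symmetric systems, these results answer Thornburg's question about dissipation. Just-touching ghost zones are unstable without it, and stable with enough of it. Stability needs no overlap region, no characteristic decomposition, and no special treatment of the triple lines. The interpatch boundaries cause no loss of order in the RMS error.

The results have several limits:

- Time is continuous, so I have not analyzed a time integrator.
- The formulation is first-order harmonic. The proof does not cover BSSN, and Proposition 1 says nothing about why Thornburg's runs eventually crashed.
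- The dissipation uses $2p$th differences, rather than the customary $(2p+2)$th. I have not computed $K_*$, and I do not know whether every $\sigma>0$ suffices.
- The outer boundary is causally disconnected from the computed region, and the error constants grow with $T$.
- The proven orders are lower in the maximum norm and in the radial boundary layers.

The most useful next step would be a numerical value for $K_*$, since a large $\sigma$ restricts an explicit time step.

## Appendix A: Proof of Lemma 1

### 1. Common Estimates

I use charts of radius $\delta$, to be fixed at the end. In this appendix $K$ is independent of $\delta$, while $C$ and the upper bound on $h$ may depend on it. I call a term *small* if its $L^2$ or $\ell^2$ norm is at most
$$K\delta\|W\|_{2p}+C\|W\|_{2p-1}.$$
In each chart I extend the grid and $\Lambda$ to the whole plane, leaving them unchanged within the chart.

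Sobolev's inequality at scale $h$ gives
$$h^2\sum_{\text{nodes }z}\ \sup_{|z'-z|\le Kh}|g(z')|^2\le K\sum_{l=0}^2h^{2l}\|\nabla^lg\|_0^2. \tag{A1}$$
The same holds with the sum replaced by $h$ times the sum of integrals over the lines $x=jh$.

A $2p$th divided difference along a smooth curve is a B-spline average of the $2p$th derivative along that curve. Suppose the tangent is within $K\delta$ of a constant vector $e$. Then this difference and the straight one along $e$ differ by at most
$$K\delta\sup\big(|\nabla^{2p}W|+h|\nabla^{2p+1}W|\big)+C\sup\sum_{k<2p}|\nabla^kW|, \tag{A2}$$
with suprema over a ball of radius $Kh$. By (A1) and (b), this error is small.

Call the set $|\xi|,|\eta|\le3\pi/(2h)$ the *box*. On it, $a+c\ge|\mathbf k|^{2p}/K$, and
$$ab+c^2\ge|\mathbf k|^{4p}/K,\qquad ab+ac+bc\ge|\mathbf k|^{4p}/K\quad\text{if }\kappa=-1. \tag{A3}$$
Indeed, if $|\eta|\le|\xi|/4$, then $\frac34|\xi|\le|\xi-\kappa\eta|\le15\pi/(8h)$, so $ab$ suffices. Otherwise $c^2$ suffices. For $\kappa=-1$, use $bc$ when $|\xi|\le|\eta|/4$, and $ac$ when $|\xi|$ and $|\eta|$ are comparable.

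In each chart I will prove (a)–(c) and two further facts. The first is that the part of $W$ with frequencies outside the box satisfies
$$\|W_{\rm out}\|_k\le K\delta\|W\|_k\qquad(k=p,\,2p). \tag{A4}$$
This gives (d). The second is that $R\Lambda v=PW-Y+\text{small}$, where
$$\|(P+d)W\|_0^2-\|Y\|_0^2\ge\int\big(M+\tfrac12d^2\big)|\hat W|^2-K\delta\|W\|_{2p}^2, \tag{A5}$$
and $M$ is a positive multiple of a left side in (A3).

Any two vectors satisfy $\langle V,V-Y\rangle\ge\frac12(\|V\|^2-\|Y\|^2)$. Take $V=(P+d)W$, use (A3)–(A5), and fix $\delta$ small. Interpolating the remaining $\|W\|_{2p-1}$ terms between $\|W\|_{2p}$ and $\|W\|_0$ then gives (e).

### 2. Corners and Patch Interiors

Center one patch's coordinates $(x,y)$ at the corner. By (1), the third angle is $z=x-y+\mu(x,y)$. Here $\mu$ vanishes on the lines $x=0$, $y=0$ and $x=y$, and $\nabla\mu(0)=0$. Multiply $\mu$ by a cutoff at scale $\delta$, so that $|\nabla\mu|\le K\delta$ everywhere.

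The three patches use the coordinates $(x,y)$, $(z,y)$ and $(x,z)$, up to sign. When $\mu=0$, their nodes together form the lattice $h\mathbb Z^2$, and each patch uses two of the directions $(1,0)$, $(1,1)$, $(0,1)$. So I take $\kappa=-1$. A chart inside one patch is the special case with $\mu=0$ and the same two directions everywhere.

*The interpolant.* Matching coordinates patch by patch maps the lattice onto the nodes. This map is continuous across the edges, and its displacement has Lipschitz constant $K\delta$. Interpolate the displacement with a smooth local cardinal partition of unity. This gives a diffeomorphism $\Psi$ taking the lattice to the nodes, with
$$h^{k-1}|\nabla^k(\Psi-\mathrm{id})|\le K\delta\qquad(k\ge1).$$

Let $S$ denote sampling at the nodes, and let $\tilde v$ be the sinc interpolant of $v$ on the lattice. Put $R_0v=\tilde v\circ\Psi^{-1}$. Then $SR_0=1$ and $\|R_0v\|_0=(1+O(\delta))\|v\|$.

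Because $R_0$ is not accurate on smooth functions, I correct its low frequencies. Fit polynomials of degree $2p+2$ to $v$ on local blocks of nodes, and join them with a smooth partition of unity at scale $h$. Then apply a smooth Fourier cutoff to $|\mathbf k|\le1/h$, equal to 1 for $|\mathbf k|\le1/(2h)$. Call the result $Jv$. The map $J$ is bounded from $\ell^2$ to $L^2$, and the Bramble–Hilbert lemma gives
$$\|JSg-g\|_k\le Kh^{m-k}\|g\|_m\qquad(2\le m\le2p+3,\ 0\le k\le m).$$

Define
$$Rv=Jv+R_0(v-SJv).$$
This interpolates $v$. Since $\|R_0v\|_k\le Kh^{-k}\|v\|$, the last estimate gives (c). With $g=W$, it also gives
$$\|Jv\|_m+h^{-m}\|v-SJv\|\le K\|W\|_m, \tag{A6}$$
which implies (b).

*A commutation estimate.* Let $g$ have spectrum in $|\xi|,|\eta|\le\pi/h$, and let $\Theta=\Psi^{\pm1}$. Let $\mathcal M$ be convolution with a fixed measure of finite first moment, scaled by $h$. Then
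$$h^k\big\|\mathcal M(g\circ\Theta)-(\mathcal Mg)\circ\Theta\big\|_k\le K\delta\|g\|_0. \tag{A7}$$
For $k=0$ this follows from $|\Theta(\zeta-h\zeta')-\Theta(\zeta)+h\zeta'|\le K\delta h|\zeta'|$ and $h\|\nabla g\|_0\le K\|g\|_0$. The chain rule and the bounds on $\Psi$ give the other cases.

I apply (A7) three times:

- Let $\mathcal M$ be a smooth cutoff to the box, equal to 1 on the spectrum of $\tilde v$. With (A6), this gives (A4).
- Let $g$ have spectrum in $|\mathbf k|\le1/h$, and let $\mathcal M$ be a cutoff to $|\mathbf k|\le2/h$ that equals 1 there. Sinc interpolation reproduces $\mathcal M(g\circ\Psi)$, so $\|R_0Sg-g\|_0\le K\delta\|g\|_0$. Hence $R-R_0=(1-R_0S)J$ has norm at most $K\delta$, which gives (a).
- Let $\mathcal M=h^{2p}a$. This shows that $aR_0v$ lies in the range of $R_0$, up to $K\delta h^{-2p}\|v\|$ in the scaled norms. Together with the previous item and (A6), it follows that $aW-R_0S\,aW$ is small. The same holds for $b$ and $c$.

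*Coercivity.* Each ghost point is within $K\delta h$ of a node in its interpolation molecule. The interpolation error vanishes at that node, and its derivative is at most $Ch^{2p-1}$ times lower derivatives of $W$ plus $Kh^{2p-1}\sup|\nabla^{2p}W|$. This holds whether or not the molecule is centered. The ghost errors therefore make a small contribution to $\Lambda v$.

By (A2), then,
$$\Lambda v=SPW-\zeta+\text{small},$$
where at each node $\zeta$ is the value of *one* of $aW$, $bW$, $cW$. Thus $R\Lambda v=PW-Y+\text{small}$ with $Y=R_0\zeta$. Since $\|\zeta\|^2\le\|SaW\|^2+\|SbW\|^2+\|ScW\|^2$,
$$\|Y\|_0^2\le\|aW\|_0^2+\|bW\|_0^2+\|cW\|_0^2+K\delta\|W\|_{2p}^2 .$$
This is (A5), with $M=2(ab+ac+bc)$.

### 3. Edges

Cover the rest of each edge by charts that avoid the corners, so that all interpolations in them are centered. Let the patch owning the edge have the rows $x=jh$ with $j\le0$. After a cutoff, (1) becomes
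$$F(x,y)=y+\kappa x+\mu(x,y),\qquad\mu(0,y)=0,\qquad|\nabla\mu|\le K\delta,\qquad|\kappa|\le1 .$$

*The interpolant.* Let $\tilde v_j$ be the sinc interpolant of row $j$ in its own parallel coordinate. Put
$$W_j(y)=\tilde v_j(y)\quad(j\le0),\qquad W_j(y)=\tilde v_j(F(jh,y))\quad(j\ge1).$$
Define $W=Rv$ by sinc interpolation of the $W_j$ in $x$. Then $\|W\|_0^2=h\sum_j\|W_j\|_0^2$.

Part (a) follows from Parseval's identity. Part (b) follows from Bernstein's inequality and the chain rule, and its top-order constant is independent of $\delta$. Part (c) follows by applying the 1-D sinc error estimate along the rows and then in $x$.

For (A4), we may assume $|\partial_yF-1|\le1/10$. Then for every $m$,
$$\|\partial_y^{k+m}W_j\|_0\le\big(C_0(1.1\pi/h)^m+C_mh^{1-m}\big)\|W_j\|_k ,$$
with $C_0$ independent of $m$. So the frequencies $|\eta|>3\pi/(2h)$ carry at most a fraction $C_0(11/15)^m+C_mh$ of the $H^k$ norm, up to a factor $K$. Choose $m$ large and then $h$ small.

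*Ghost values.* Let $g=\tilde v_l$ be a donor row, so $|l|\le p$. It is evaluated at the points $\Theta(kh)$, where $\Theta$ is $F(lh,\cdot)$ or its inverse. This map differs from a translation $\Theta_0(y)=y+\alpha h$ by at most $K\delta h$, and the derivatives of $\Theta-\Theta_0$ are $O(h)$.

Let $\mathcal Ig$ be the piecewise Lagrange interpolant of $g$, and let $\mathcal T$ denote sinc interpolation of nodal values. The sinc interpolant of the ghost values differs from $g\circ\Theta$ by
$$\mathcal T\big[(\mathcal Ig-g)\circ\Theta\big]+(\mathcal T-1)(g\circ\Theta). \tag{A8}$$
If $\Theta=\Theta_0$, the second term vanishes. The first is then a Fourier multiplier applied to $g$. By Appendix B its modulus is at most $\varsigma^q$, where $\varsigma=|\sin(h\eta/2)|$. I set this multiplier to zero for $|h\eta|>\pi$.

Replacing $\Theta_0$ by $\Theta$ changes (A8) by at most $K\delta h^{2p}\|g\|_{2p}$. For the first term, this follows from
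$$|(\mathcal Ig-g)'|\le Kh^{2p-1}\sup|g^{(2p)}|$$
with a local supremum. For the second, it follows from
$$\|(\mathcal T-1)g_1\|_0\le Kh^{2p}\|g_1^{(2p)}\|_0,\qquad\|(g\circ\Theta-g\circ\Theta_0)^{(2p)}\|_0\le K\delta\|g\|_{2p}.$$

Two more replacements cost an error of the same size. The multiplier is at most $K|h\eta|^{2p}$, so for $l\ge1$ its argument $g$ may be replaced by a translate of $W_l$. For a receiving row $j\ge1$, the final composition with $F(jh,\cdot)$ may be replaced by a translation, by Bernstein's inequality.

*Coercivity.* Apart from these ghost errors, $R\Lambda v$ equals $(a+c)W$ on the rows $j\le0$. By (A2), it equals $(b+c)W$ plus a small term on the rows $j\ge1$. Hence
$$R\Lambda v=PW-Y+\text{small},\qquad Y=Z+\Gamma W ,$$
where $Z=bW$ on the rows $j\le0$, and $Z=aW$ on the rows $j\ge1$.

At each frequency $\eta$, the operator $\Gamma$ is a matrix coupling rows on opposite sides of the edge. Its entries satisfy
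$$|\Gamma_{jl}|\le h^{-2p}\binom{2p}{p+|j-l|}\varsigma^q .$$
Its row and column sums are therefore at most $\frac124^ph^{-2p}\varsigma^q$. Since $c=4^ph^{-2p}\varsigma^{2p}$ and $q\ge3p$, Schur's test gives
$$\|\Gamma(\eta)\|\le\tfrac12c\,\varsigma^p .$$

Fix $\eta$ with $\varsigma\ne0$, so that $c$ is a number, and put $\tau=\varsigma^{2p}$. We have $\|Z\|^2\le\|aW\|^2+\|bW\|^2$, and also $\tau a\le c$ and $\tau b\le c$. Thus
$$\|Y\|^2\le(1+\tau)\|Z\|^2+(1+\tau^{-1})\|\Gamma W\|^2\le\big\langle\big(a^2+b^2+c(a+b)+\tfrac12c^2\big)W,\,W\big\rangle .$$
Subtracting this symbol from $(a+b+c+d)^2$ leaves at least $2ab+\frac12c^2+\frac12d^2$. Integrating over $\eta$ gives (A5), with $M=\frac12(ab+c^2)$. ∎

## Appendix B: The Interpolation Error

I show that centered Lagrange interpolation of $e^{i\beta\theta}$ with $q=2n$ points has error at most $|\sin(\theta/2)|^q$, for $|\theta|\le\pi$. Place the nodes at $\pm\frac12,\dots,\pm(n-\frac12)$, and let $|\beta|\le\frac12$.

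With $\varsigma=\sin(\theta/2)$ and $|\theta|<\pi$, the classical multiple-angle series are
$$\cos\beta\theta=\cos\frac\theta2\sum_{k\ge0}b_k\varsigma^{2k},\qquad\sin\beta\theta=2\beta\varsigma\sum_{k\ge0}\frac{b_k}{2k+1}\varsigma^{2k},$$
$$b_k=\frac1{(2k)!}\prod_{l=1}^k\big((2l-1)^2-4\beta^2\big).$$
The terms with $k<n$ form polynomials in $\beta$ of degree less than $2n$. The remaining terms vanish at the nodes. So these partial sums are the Lagrange interpolants.

For $|\beta|\le\frac12$, the $b_k$ are nonnegative and nonincreasing. The two remainders are therefore at most $\varsigma^{2n}|\cos\beta\theta|$ and $\varsigma^{2n}|\sin\beta\theta|$. This proves the bound, and the case $|\theta|=\pi$ follows by continuity.

## Appendix C: The Radial Operator

For completeness I give the standard construction, in a form valid for every $p$. Work on the half-line $i\ge0$, with $h=1$.

Take $\omega_i=1$ for $i\ge n$. For all polynomials $g$ of degree at most $2p-3$, require the Euler–Maclaurin conditions
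$$\sum_{i<n}(\omega_i-1)g(i)=-\tfrac12g(0)+\sum_{k\ge1}\frac{B_{2k}}{(2k)!}g^{(2k-1)}(0),$$
where $B_{2k}$ are the Bernoulli numbers. Seek $\omega_i-1$ as $1/n$ times a polynomial in $i/n$ of degree $2p-3$. The matrix of this linear system tends to a Hilbert matrix, and its right side stays bounded. Hence $\omega_i=1+O(1/n)$, which is positive for large $n$.

Let $Q_0$ be the skew matrix obtained by truncating the centered difference, and let $e_0$ be the first unit vector. For polynomials $g$ of degree less than $p$, the residual
$$\varrho(g)=\omega g'-Q_0g+\tfrac12g(0)e_0$$
is supported in $i<n$. Replace $g$ by $g_s(i)=g(i)\chi(si)$, where $\chi$ is a cutoff equal to 1 near 0, and let $s\to0$. The rows $i\ge n$ contribute $O(s^2)$ to $\sum_i g_s(\omega g_s'-Q_0g_s)$. Skewness and the Euler–Maclaurin formula then give
$$g^T\varrho(g)=\lim_{s\to0}\int_0^\infty g_sg_s'+\tfrac12g(0)^2=0 .$$

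Let $E$ be the orthogonal projection in $\mathbb R^n$ onto these polynomials, and put $M=\varrho E$. The last identity says that $EM$ is skew. Therefore $Q_1=M-M^T-EM$ is skew, and $Q_1g=\varrho(g)$. The operator
$$D_w=\omega^{-1}\big(Q_0+Q_1-\tfrac12e_0e_0^T\big)$$
has the required properties. The other end is treated by reflection.
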